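# The exact commutativity of p-typical complex orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$, we show that a $p$-typical orientation of a ring spectrum with nonzero $K(1)$-homology is never an $\mathbb E_{2p+1}$-map, and that $p$-adic $K$-theory has a $p$-typical $\mathbb E_{2p}$-orientation. This is the sharp form of a theorem of Johnson and Noel. We also show that Quillen's idempotent is $\mathbb E_4$ and not $\mathbb E_5$ at every prime.

## 1. Results

Fix a prime $p$ and localize all spectra at $p$. An *orientation* is a homotopy ring map $MU\to E$. It is *$p$-typical* if it factors through Quillen's map $r\colon MU\to BP$. We say that it *is $\mathbb E_n$* if it is homotopic to a map of $\mathbb E_n$-rings. Let $\epsilon\colon MU\to MU$ be Quillen's idempotent, and put $v_1=[\mathbb{CP}^{p-1}]$.

Johnson and Noel [JN] proved, for $p\le13$, that a Landweber exact theory with a $p$-typical $H_\infty$-orientation is rational. The best later results that I know are the following.

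* Sukarto [Su] proved this at all primes, and showed that any ring with a $p$-typical $H_\infty$-orientation is $K(1)$-acyclic.
* If $K(1)_*E\neq0$, Carmeli–Luecke [CL] and Sukarto [Su, Corollary D] exclude $p$-typical $\mathbb E_n$-orientations for $n\ge5$ when $p=2$, and for $n\ge 2p+3$ when $3\le p\le13$. For $p>13$ the bound in [Su] is $6p+2d-1$, where $d\geq3$ is the $p$-adic valuation of $\binom{3p-1}{p-1}-\binom{2p-1}{p-1}$.
* There is no $\mathbb E_{2p+3}$-map $MU\to BP$ (Lawson [La], Senger [Se]), and $\epsilon$ is not $\mathbb E_5$ at $p=2,3$ [CL].
* Every orientation of an even $\mathbb E_2$-ring, including $\epsilon$ and $r$, is $\mathbb E_2$ (Chadwick–Mandell [CM]). Basterra and Mandell [BM] construct an $\mathbb E_4$-structure on $BP$ and an $\mathbb E_4$-orientation of it, which is not identified with $r$.

We determine the exact thresholds.

**Theorem A.** *Let $f\colon MU\to E$ be a $p$-typical orientation that is a map of $\mathbb E_{2p+1}$-rings, or of $H_\infty$-rings. Then $v_1$ is nilpotent in $\pi_*E/p$. Hence $K(1)_*E=0$, and if $\pi_*E$ is Landweber exact, it is a $\mathbb Q$-algebra.*

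**Theorem B.** *For every $p$ there is a $p$-typical $\mathbb E_{2p}$-orientation $MU\to KU_p$. For odd $p$ one may take its logarithm to be*
$$\sum_{i\ge0}\Big(1+\sum_{j=1}^{i}p^{jp-1}\Big)\beta^{p^i-1}\frac{T^{p^i}}{p^i},$$
*where $\beta$ is the Bott class.*

Thus, at every prime, **the Johnson–Noel theorem holds with $\mathbb E_n$ in place of $H_\infty$ if and only if $n\ge 2p+1$.**

**Theorem C.** *At every prime, $\epsilon$ is $\mathbb E_4$ and is not $\mathbb E_5$. In particular, $r$ is $\mathbb E_4$ for the resulting $\mathbb E_4$-structure on the telescope $BP=\epsilon^{-1}MU$.*

The bound in Theorem A is new at every odd prime. Theorem B and the $\mathbb E_4$ statement are new at every prime. The failure of $\mathbb E_5$ is new for $p\ge5$.

The obstruction classes are those of [JN], used at finite $n$ as in [CL]. The use of Rezk's logarithm follows Ando–Hopkins–Rezk [AHR], and the link with norms goes back to Ando [An]. The main new tool is a formula for the norm of a $p$-typical coordinate, Lemma 2.2. Lemma 6.1 was suggested by the "2-functions" of Schwarz–Vologodsky–Walcher [SVW].

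## 2. Coordinates on the multiplicative formal group

Let $A$ be a $p$-complete torsion-free ring. Put
$$\mathcal O=A[[q-1]],\qquad z=\log q,\qquad D=q\frac{d}{dq}=\frac d{dz}.$$
Then $D^p\equiv D \pmod p$ on $\mathcal O$. We write $\operatorname{ord}$ for the $p$-adic valuation.

A *coordinate* is a generator $x$ of the ideal $(q-1)$. Given $x$, write
$$z=\ell_x(x),\qquad \ell_x(T)=\sum_{n\ge1}\lambda_n(x)\frac{T^n}{n},\qquad \theta=x\frac d{dx},\qquad y=\theta z=\sum_n\lambda_n(x)x^n .$$
Then $y\in x\mathcal O^\times$ and $D=y^{-1}\theta$. For $\gamma\in A^\times$ we have $\lambda_n(\gamma x)=\gamma^{-n}\lambda_n(x)$. Writing $q=\prod(1-a_nx^n)^{-1}$ gives $\lambda_n=\sum_{d\mid n}da_d^{n/d}$, so
$$\lambda_{pn}(x)\equiv\lambda_n(x)^p\pmod p.\tag{1}$$
If $x'=xe^u$ with $u\in p^2\mathcal O$, Taylor's formula gives
$$(\ell_x-\ell_{x'})(x')=\sum_{k\ge1}\frac{u^k}{k!}\,\theta^{k-1}y.\tag{2}$$
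Call $x$ *$p$-typical* if $\lambda_n(x)=0$ unless $n\in\{1,p,p^2,\dots\}$.

The ring $\mathcal O$ is free on $1,q,\dots,q^{p-1}$ over the subring $A[[q^p-1]]$. Define Coleman's norm $N$ and the normalized trace $\psi$ by
$$(Nf)(q^p)=\prod_{\zeta^p=1}f(\zeta q),\qquad (\psi f)(q^p)=\frac1p\sum_{\zeta^p=1}f(\zeta q).$$
We have $(Nf)(q^p)\equiv f^p\pmod p$ and $N(q-1)=(-1)^{p-1}(q-1)$. In particular $N$ preserves coordinates.

Since $D\big(q^if(q^p)\big)=q^i\big((i+pD)f\big)(q^p)$, we have $\psi D=pD\psi$, and $D$ is bijective on $\ker\psi$. Splitting $u$ as $(\psi u)(q^p)$ plus an element of $\ker \psi$ gives
$$u\in D^j\mathcal O\iff\psi u\in p^jD^j\mathcal O.\tag{3}$$

**Lemma 2.1.** *Let $x,x'$ be coordinates with $h=\ell_{x'}(x)-\ell_x(x)\in p^2\mathcal O$. Then $x'/x\in1+p^2\mathcal O$ and*
$$\log(x'/x)=\sum_{k\ge1}\frac{(-1)^k}{k!}D^{k-1}(h^k/y).$$

*Proof.* Regard $h$ as a series in $x$, and let $x_\tau$ solve $\ell_x(x_\tau)+\tau h(x_\tau)=z$ for a formal parameter $\tau$. Since $D\log x=1/y$, Lagrange's inversion formula gives
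$$\log(x_\tau/x)=\sum_{k\ge1}\frac{(-\tau)^k}{k!}D^{k-1}(h^k/y).$$
The coefficients lie in $p^2\mathcal O$ and tend to zero $p$-adically. We may therefore exponentiate and set $\tau=1$. ∎

For the rest of this section $p$ is odd. Let $x$ be $p$-typical with $\lambda_1(x)=1$. Its *shift* is the $p$-typical coordinate $w$ with $\lambda_n(w)=\lambda_{pn}(x)$. This is a coordinate over $A$, because $\exp\ell_w(T^p)=\prod_\zeta\exp\ell_x(\zeta T)$ is integral and $\lambda_p(x)\equiv1\pmod p$. By definition,
$$\ell_w(x^p)=pz-px.\tag{4}$$

**Lemma 2.2.** *We have*
$$Nx=w\exp\Big(\sum_{j\ge1}\frac{(-p)^{pj}}{j\,(pj)!}D^{pj}(w^j)\Big).$$
*Consequently, with $c=p^{p-1}/(p-1)!$,*
$$\log(Nx/w)\in-c\,D^pw+p^{p+1}D^p\mathcal O.\tag{5}$$

*Proof.* Let $\mathcal O\langle T\rangle$ be the $p$-completion of $\mathcal O[T]$. Regard $w$ as a function of $q$, and put
$$g(T)=w(qe^{-pT})=\sum_k\frac{(-pT)^k}{k!}D^kw\in\mathcal O\langle T\rangle.$$
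Since $g\equiv w\pmod p$, Weierstrass preparation gives $T^p-g(T)=M(T)V(T)$. Here $M$ is monic of degree $p$, $M\equiv T^p-w\pmod p$, and $V\in1+p\mathcal O\langle T\rangle$.

By (4), $w(q^pe^{-px})=x^p$. So $x$ is a root of $M$ once $q$ is replaced by $q^p$ in the coefficients. By Nakayama's lemma, $1,x,\dots,x^{p-1}$ is a basis of $\mathcal O$ over $A[[q^p-1]]$. Hence $M$ is the characteristic polynomial of $x$, and
$$Nx=-M(0)=w/V(0).$$

Now take logarithms in $1-g/T^p=(M/T^p)V$. Modulo any power of $q-1$, they converge $p$-adically as Laurent series in $T$ after inverting $p$. The series $\log(M/T^p)$ involves only negative powers of $T$. Comparing constant terms gives
$$-\log V(0)=\sum_{j\ge1}\frac1j[T^{pj}]\,g^j.$$
Since $g^j=\sum_k(-pT)^kD^k(w^j)/k!$, this is the stated formula.

The $j$th coefficient has valuation $(p-1)j-\operatorname{ord}(j\cdot j!)$. This equals $2p-2$ for $j=2$, and is at least $(p-2)j+1$ for $j\ge3$. Both bounds are at least $p+1$, which gives (5). ∎

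**Proposition 2.3.** *Let $A=W(\Bbbk)$ for a perfect field $\Bbbk$ of odd characteristic $p$, and let $x$ be a $p$-typical coordinate. Then the elements $\lambda_m(Nx)$, for $m>1$ prime to $p$, generate the ideal $p^pA$.*

*Proof.* Rescale $x$ so that $\lambda_1(x)=1$, and let $w$ be its shift. In this proof, $\theta$ and $y$ refer to the coordinate $w$. Write $D^{p-1}w=\sum d_mw^m$. By (2) and (5),
$$(\ell_{Nx}-\ell_w)(Nx)\equiv c\,yD^pw=c\sum m\,d_mw^m\pmod{p^{p+1}}.$$
As $Nx\equiv w\pmod{p^2}$, we may replace $w$ by $Nx$ in the last sum. Thus
$$\lambda_m(Nx)\equiv c\,m^2d_m\pmod{p^{p+1}}\qquad(m>1,\ p\nmid m).$$
We must show that these $d_m$ are all divisible by $p$ and not all divisible by $p^2$.

By (1), $y\equiv\sum_i w^{p^i}\pmod p$. So in $\mathcal O/p$ we have
$$y=w+y^p,\qquad Dy=Dw=w/y=1-y^{p-1},\qquad w=D\big(\tfrac12w^2+wy^p\big).$$
The last identity and $D^p\equiv D$ give $D^{p-1}w\equiv w\pmod p$. Hence $d_1\equiv1\pmod p$, and $p\mid d_m$ for all $m>1$.

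Suppose that $p^2\mid d_m$ for all $m>1$ prime to $p$. Since $p\mid D(w^m)$ when $p\mid m$, we get $D^pw\equiv d_1Dw\pmod{p^2}$. The operator
$$\Delta=(D^p-d_1D)/p$$
preserves $\mathcal O$ and commutes with $D$. On $\mathcal O/p$ it therefore kills both $w$ and $Dw$.

Expand $D^p(y^p)$ by the $p$-fold Leibniz rule and group the terms into orbits under cyclic permutation. This gives
$$D^p(y^p)\equiv p!\,(Dy)^p+p\,y^{p-1}D^py\pmod{p^2}.$$
Hence, in $\mathcal O/p$, we have $\Delta y=\Delta w+\Delta(y^p)=-(Dy)^p$. Apply $\Delta$ to $w=y\,Dw$, using the Leibniz rule and $Dw=Dy$. The result is
$$(Dy)^{p+1}=\sum_{0<i<p}\frac1p\binom pi\,D^iy\;D^{p+1-i}y\qquad\text{in }\mathcal O/p.$$

Since $Dy=1-y^{p-1}$, each $D^iy$ is a polynomial in $y$ of degree at most $1+i(p-2)$. So the right side has degree at most $p^2-p$, while the left side has degree $p^2-1$. As $y$ is transcendental over $\Bbbk$, this is a contradiction. ∎

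## 3. Proof of Theorem A

### The obstruction ideal

We recall the power operation on $MU$; see [Qu] and [JN, §§3–5]. For $a\in\pi_{2d}MU$ there is a class $P(a)\in MU^{-2pd}(B\Sigma_p)$. We regard $MU^*(B\Sigma_p)$ as a summand of
$$MU^*(BC_p)=MU^*[[\xi]]/[p](\xi).$$
The constant term of $P(a)$ is $a^p$. Modulo $\langle p\rangle=[p](\xi)/\xi$, the map $P$ is a ring homomorphism, and
$$\prod_{i=0}^{p-1}\big(x+_F[i](\xi)\big)\tag{6}$$
is a homomorphism from the universal formal group law $F$ to $P_*F$.

The ring $BP^*(B\Sigma_p)$ lies in degrees divisible by $2(p-1)$. So over $BP_*$ the classes $P(a)$ are series in $t=\xi^{p-1}$, as is
$$\langle p\rangle=p+(1-p^{p-1})v_1t+\cdots.$$
Let $R$ be the $p$-completion of the ungraded ring $BP_*[v_1^{-1}]$. Weierstrass preparation identifies $R[[t]]/\langle p\rangle$ with $R$, and sends $t$ to a unit times $p$. In particular,
$$BP_*[v_1^{-1}][t]/(\langle p\rangle,t^k)=R/p^k.\tag{7}$$
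Let $\rho_m\in R$ be the image of $P[\mathbb{CP}^{m-1}]$.

**Proposition 3.1.** *The $\rho_m$, for $m>1$ prime to $p$, generate $p^pR$.*

*Proof.* For $p=2$, the values of $MC_2$ and $MC_4$ in [JN, §2] say that
$$\rho_3\equiv(v_1^6+v_2^2)t^2,\qquad\rho_5\equiv v_1^4v_2^2t^2\pmod{t^3}.$$
These two elements generate $4R$. We return to the other $\rho_m$ at the end of the proof.

For any $p$, consider a homomorphism $R\to W(\Bbbk)$ with $\Bbbk$ algebraically closed of characteristic $p$. The induced formal group has height one, so it is isomorphic to $\widehat{\mathbb G}_m$. Its group law is thus given by a $p$-typical coordinate $x$. Put $\xi=x(\zeta)$ for a primitive $p$th root of unity $\zeta$. Then (6) becomes $(Nx)(q^p)$, so $P_*F$ is the group law of the coordinate $Nx$. The universal logarithm is $\sum[\mathbb{CP}^{m-1}]T^m/m$, and therefore
$$\rho_m\longmapsto\lambda_m(Nx)/\lambda_1(Nx).$$

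Every homomorphism $R/p\to\Bbbk$ lifts to $R\to W(\Bbbk)$, by lifting the images of the $v_i$. If $R/p\to\Bbbk$ is injective, so is each $R/p^n\to W(\Bbbk)/p^n$. For odd $p$, Proposition 2.3 then shows that $\rho_m\in p^pR$. Applying that proposition to the residue fields of $R$ shows that no maximal ideal contains all the $\rho_m/p^p$.

For $p=2$, the same injectivity argument gives $\rho_m\in4R$, using the independent Lemma 6.1 below in place of Proposition 2.3. ∎

### Truncated power operations

Let $f$ be as in Theorem A. For $1\le k\le p$ put $B_k=\mathrm{Conf}_p(\mathbb R^{2k+1})/\Sigma_p$.

By F. Cohen [Co, III, Theorem 5.2], the map $H^*(B\Sigma_p;\mathbb F_p)\to H^*(B_k;\mathbb F_p)$ is an isomorphism in degrees at most $2k(p-1)$, and its target vanishes in higher degrees. For $p=2$ this holds because $B_k\simeq\mathbb{RP}^{2k}$.

**Lemma 3.2.** *(i) $p^k$ annihilates $\widetilde E^*(B_k)$.*

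*(ii) A class of $BP^*(B\Sigma_p)$ that vanishes in $E^*(B_k)$ also vanishes in $E_*[t]/(t\langle p\rangle,t^{k+1})$.*

*Proof.* (i) The $p$-local spectrum $\Sigma^\infty B_k$ is built from $k$ mod $p$ Moore spectra. The $E$-cohomology of each is killed by $p$. At $p=2$ this uses that the Hopf map acts trivially on the complex oriented ring $E$.

(ii) Let $s=k(p-1)$. The cofibre of $\Sigma^\infty B_k\to\Sigma^\infty B\Sigma_p$ is $2s$-connected. So the map from the $2s$-skeleton of $BC_p$ to $B\Sigma_p$ lifts stably to $B_k$, and our class vanishes on that skeleton.

Consider the circle bundle $\pi\colon S^{2s+1}/C_p\to\mathbb{CP}^s$. Its Gysin sequence identifies $E_*[\xi]/([p](\xi),\xi^{s+1})$ with $\ker\pi_!$. A class that vanishes on the $2s$-skeleton is $e$ times the top cell class, for some $e\in E_*$, and $\pi_!$ sends it to $\pm e\xi^s$. Hence our class is zero in $E_*[\xi]/([p](\xi),\xi^{s+1})$. Now keep the terms whose exponents are divisible by $p-1$. ∎

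The extended power of $S^{2d}$ formed with $\mathrm{Conf}_p(\mathbb R^{2k+1})$ is the Thom spectrum of a complex bundle over $B_k$. Under either hypothesis of Theorem A, the structure map of $E$ and the Thom isomorphism therefore assign to $b\in\pi_{2d}E$ a class $P_E(b)\in E^*(B_k)$. It satisfies
$$P_E(0)=0,\qquad P_E(f_*a)=f_*P(a),\qquad P_E(nb)=f_*P(n)\cdot P_E(b)\quad(n\in\mathbb N).$$
The last identity holds because the extended power of the degree $n$ map is multiplication by the stable cohomotopy class $n^{\wedge p}\in\pi^0(B\Sigma_p)$.

The $C_p$-set $\{1,\dots,n\}^p$ has $n$ fixed points and $(n^p-n)/p$ free orbits, and the transfer of $1$ is $\langle p\rangle$. Hence
$$P(n)=n^p+\frac{n^p-n}{p}\,\tau,\qquad\tau=\langle p\rangle-p\in\widetilde{MU}{}^0(B\Sigma_p).\tag{8}$$

*Proof of Theorem A.* Let $\Lambda=\pi_{2*}E[v_1^{-1}]$. We prove that $p^k\in p^{k+1}\Lambda$ for $k=p,p-1,\dots,0$.

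For $m>1$ prime to $p$ we have $f_*[\mathbb{CP}^{m-1}]=0$. So $f_*P[\mathbb{CP}^{m-1}]$ vanishes on $B_p$. By Lemma 3.2(ii) and (7), $\rho_m$ maps to zero in $\Lambda/p^{p+1}$. Proposition 3.1 gives the case $k=p$.

Assume the case $k\ge1$. Then $p^kv_1^n=p^{k+1}b$ for some $n$ and some homogeneous $b\in\pi_*E$. Apply $P_E$ over $B_k$ and take reduced parts. By (8) and Lemma 3.2(i),
$$p^{k-1}\tau\cdot f_*P(v_1^n)=0\quad\text{in }\widetilde E^*(B_k).$$
By Lemma 3.2(ii), the same relation holds in $\Lambda[t]/(t\langle p\rangle,t^{k+1})$. In that ring $P(v_1^n)$ is a unit and $\tau$ is a unit times $t$. So $p^{k-1}=0$ in $\Lambda[t]/(\langle p\rangle,t^k)=\Lambda/p^k$. This is the case $k-1$.

The case $k=0$ says that $v_1$ is nilpotent in $\pi_*E/p$. Since $v_1$ acts invertibly on $K(1)_*E$, that group vanishes. If $\pi_*E$ is Landweber exact, then $v_1$ acts injectively on $\pi_*E/p$, so $\pi_*E/p=0$. ∎

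## 4. Loop maps and Rezk's logarithm

Let $L$ be the tautological line bundle on $\mathbb{CP}^\infty$. For an $\mathbb E_\infty$-ring $E$, let
$$G_n(E)\subset1+\widetilde E^0(\mathbb{CP}^\infty)$$
be the subgroup of restrictions, along $L-1\colon\mathbb{CP}^\infty\to BU$, of $n$-fold loop maps $BU\to SL_1E$. We use three known facts.

**(I)** Suppose $E$ has an $\mathbb E_\infty$-orientation with Euler class $x_0$. Then the orientation with Euler class $gx_0$ is $\mathbb E_n$ if and only if $g\in G_n(E)$. This is the multiplicative Thom isomorphism [CM, §3].

**(II)** Put $q=[L]$. The orientation of $KU$ with Euler class $\beta^{-1}(q-1)$ is $\mathbb E_\infty$ [Jo]. Also $q^a\in G_n(KU_p)$ for all $n$ and all $a\in\mathbb Z_{(p)}$, because the determinant $BU\to SL_1KU$ is an infinite loop map.

**(III)** Let $K$ be a $K(1)$-local $\mathbb E_\infty$-$KU$-algebra with $\pi_1K=0$ and with $A=\pi_0K$ torsion-free. Then $K^0(\mathbb{CP}^\infty)=\mathcal O$. The rings $K^0(X)$ carry a natural Frobenius lift $\varphi$. On $\mathcal O$ it is $\varphi(g)=g^\varphi(q^p)$, where $g^\varphi$ means that $\varphi$ is applied to the coefficients. Rezk [Re, Theorem 1.9] gives a map of spectra $gl_1K\to K$ that induces
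$$\operatorname{Log}g=\tfrac1p\log\big(g^p/\varphi(g)\big).$$

Since $p\psi\log h=\log Nh$ for $h\in1+p\mathcal O$, we have
$$p\,\psi\operatorname{Log}g=\log(Ng/g^\varphi).\tag{9}$$
Also,
$$\operatorname{Log}(1+az^k+\cdots)=\big(a-p^{k-1}\varphi(a)\big)z^k+\cdots.\tag{10}$$

**Proposition 4.1.** *Let $m\ge2$.*

*(a) If $g\in G_{2m-1}(K)$, then $\operatorname{Log}g\in D^{m-1}\mathcal O+A$.*

*(b) Let $K=KU_p$ and $g\in1+(q-1)^2\mathcal O$. If $\operatorname{Log}g\in D^{m-1}\mathcal O+A$, then $g\in G_{2m}(K)$.*

*Proof.* Write $X_j=\Omega^\infty\Sigma^jku$, so that $B^nBU=X_{n+2}$ and $X_4=BSU$. We use Bott periodicity to identify even suspensions of $K$ with $K$.

(a) Compose the delooping of $g$ with Rezk's map and loop once. This gives an additive operation $X_{2m}\to\Omega^\infty K$ whose $(2m-2)$-fold loop sends $L-1$ to $\operatorname{Log}g$.

The Bott map $X_{2m}\to X_4$ is a composite of fibrations with fibres $K(\mathbb Z,j)$, $j\geq3$. These fibres are $K(1)$-acyclic [AH]. So the Bott map and its cartesian square are $K(1)$-equivalences, and our operation extends to an additive operation $\kappa$ on $BSU$.

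Put $C(q_1,q_2)=\kappa\big((q_1-1)(q_2-1)\big)$. Additivity gives
$$C(q_2,q_3)-C(q_1q_2,q_3)+C(q_1,q_2q_3)-C(q_1,q_2)=0.$$
Reduce modulo all the $q_i^{p^n}-1$, and let $-U_n(q)$ be the coefficient of $q_3^0$ in $C(q,q_3)$. Taking the coefficient of $q_3^0$ in the identity above gives
$$C(q_1,q_2)=U_n(q_1q_2)-U_n(q_1)-U_n(q_2).$$
This equation determines $U_n$, since a group algebra has no nonzero primitives. So the $U_n$ are compatible and define $U\in\mathcal O$, with $U(1)=0$. By additivity and induction on $m$,
$$\kappa\Big(\prod_{i=1}^m(q_i-1)\Big)=\sum_{S\subset\{1,\dots,m\}}(-1)^{m-|S|}\,U\Big(\prod_{i\in S}q_i\Big).\tag{11}$$
Restricting the first $m-1$ factors to $S^2$ computes the $(2m-2)$-fold loop. It shows that this loop sends $L-1$ to $D^{m-1}U-(D^{m-1}U)(1)$.

(b) Write $\operatorname{Log}g=D^{m-1}U-(D^{m-1}U)(1)$ with $U(1)=0$. Under $\Sigma^2\mathbb{CP}^\infty\to BSU$, each Chern class $c_{k+1}$ restricts to a generator. So this map is surjective on $K$-cohomology. Choose $\kappa'\in\widetilde K^0(BSU)$ that restricts to the suspension of $U$.

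The operation $\kappa=\Omega^2\kappa'$ is additive and sends $L-1$ to $U$. It therefore satisfies (11). Hence the $2m$-fold loop of
$$X_{2m+2}\to BSU\xrightarrow{\kappa'}\Omega^\infty\Sigma^{2m}K$$
sends $L-1$ to $\operatorname{Log}g$.

Since $\operatorname{Log}g\in(q-1)^2\mathcal O$, this composite is zero on the bottom homotopy group. So it lifts to $\Omega^\infty\Sigma^{2m}\tau_{\ge4}K$. By (10), Rezk's map $\tau_{\ge4}gl_1K\to\tau_{\ge4}K$ is an equivalence. We obtain $g'\in G_{2m}(K)$ with $g'\in1+(q-1)^2\mathcal O$ and $\operatorname{Log}g'=\operatorname{Log}g$. By (10) again, $g'=g$. ∎

## 5. Proof of Theorem B for odd primes

Take $A=\mathbb Z_p$, so that $\varphi$ is the identity on $A$. Let $x$ be the $p$-typical coordinate with
$$\lambda_{p^i}(x)=1+\sum_{j=1}^ip^{jp-1}.$$
It exists by Dwork's lemma, because $\lambda_{p^{i+1}}\equiv\lambda_{p^i}\pmod{p^{i+1}}$.

By (I) and (II), the coordinate $x_0=q^{1/2}-q^{-1/2}$ defines an orientation that is $\mathbb E_n$ for all $n$. We have $Nx_0=x_0$ and $x/x_0\in1+(q-1)^2\mathcal O$. By (I), Proposition 4.1(b), (9) and (3), it suffices to prove that
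$$\log(Nx/x)\in\mathcal M:=p^pD^{p-1}\mathcal O.\tag{12}$$
The group $\mathcal M$ is compact in the $(p,q-1)$-adic topology, so it is closed under convergent sums.

Let $w$ be the shift of $x$. Then
$$h=\ell_w(x)-\ell_x(x)=p^{p-1}\theta H,\qquad\text{where } H=\sum_{i\ge0}p^{i(p-2)}x^{p^i}.$$

**Step 1: iterated integrals.** For $1\le d\le p-1$ and $e\ge0$, let $\mathcal O(d,e)$ consist of the series $\sum_{n\ge1}a_nx^n$ such that

* $\operatorname{ord}a_n\ge e\operatorname{ord}n$, and
* $a_n=0$ unless the lowest nonzero base-$p$ digit of $n$ is at most $d$.

For $d\le p-2$, multiplication by any integral series $\sum b_ix^{p^i}$ maps $\mathcal O(d,e)$ into $\mathcal O(d+1,e)$. For $e\ge1$, the operator $\theta^{-1}\colon x^n\mapsto x^n/n$ maps $\mathcal O(d,e)$ into $\mathcal O(d,e-1)$.

So the right inverse $Jf=\theta^{-1}(yf)$ of $D$ maps $\mathcal O(d,e)$ into $\mathcal O(d+1,e-1)$ in this range. Iterating,
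$$\mathcal O(d,p-2)\subset D^{p-1-d}\mathcal O.$$

**Step 2: the nonlinear terms.** We have $\theta H\in\mathcal O(1,p-1)$, and hence $(\theta H)^k\in\mathcal O(k,p-1)$ for $k\le p-1$. For these $k$, Step 1 gives
$$(\theta H)^k/y=D\theta^{-1}\big((\theta H)^k\big)\in D^{p-k}\mathcal O.$$
Thus $D^{k-1}(h^k/y)\in p^{k(p-1)}D^{p-1}\mathcal O$. For $k\ge p$ this inclusion is immediate.

For $k\geq2$ we have $k(p-1)-\operatorname{ord}k!\ge p$. So Lemma 2.1 gives
$$\log(w/x)\equiv-p^{p-1}DH\pmod{\mathcal M}.$$
By (5), Wilson's theorem and $w\equiv x\pmod p$, we also have
$$\log(Nx/w)\equiv p^{p-1}D^px\pmod{\mathcal M}.$$
Put $G=J^{p-2}H$, which is integral by Step 1. Adding the two congruences gives
$$\log(Nx/x)\equiv p^{p-1}D^{p-1}(Dx-G)\pmod{\mathcal M}.$$
It remains to show that $G-Dx$ is constant modulo $p$.

**Step 3: the linear term.** Write $G=\sum_i G_i$, where
$$G_i=p^{i(p-2)}J^{p-2}(x^{p^i})=\sum_{j_1,\dots,j_{p-2}\ge0}\Big(\prod_{a=1}^{p-2}\frac{p^i\lambda_{p^{j_a}}}{n_a}\Big)x^{n_{p-2}},\qquad n_a=p^i+p^{j_1}+\dots+p^{j_a}.$$
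Each $n_a$ is a sum of fewer than $p$ powers of $p$, so $\operatorname{ord}n_a=\min(i,j_1,\dots,j_a)$. A term therefore vanishes modulo $p$ unless all $j_a\ge i$.

From now on work in $\mathbb F_p[[x]]$, where every $\lambda_{p^j}$ equals $1$. The preceding remark gives $G_i=G_0(x^{p^i})=G_0^{p^i}$. Hence $G-G^p=G_0$.

Next, $DG_0=D^pG_0=D^2x$. So $G_0-Dx=Y^p$ for some $Y\in\mathbb F_p[[x]]$. Multiplying by $y=x+y^p$ gives
$$yG_0-x=xY^p+y^pY^p.$$
Compare the terms whose exponents are divisible by $p$. Each exponent in $yG_0$ is a sum of $p$ powers of $p$, one of which is $1$. Such a sum is divisible by $p$ only when all its terms are $1$. So the left side contributes $x^p/(p-1)!=-x^p$, and the right side contributes $y^pY^p$.

Thus $Y=-x/y=-Dx$, and
$$G-G^p=G_0=Dx-(Dx)^p.$$
So $G-Dx$ equals its own $p$th power and is constant. This proves (12). ∎

## 6. Quillen's idempotent

### A congruence for norms

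In this subsection $p$ is any prime, and $A$ is any $p$-complete torsion-free ring.

**Lemma 6.1.** *Every coordinate $x$ satisfies $\lambda_n(Nx)\equiv\lambda_{pn}(x)\pmod{(pn)^2}$ for all $n\geq1$.*

*Proof.* Work in the $p$-completion $\mathcal E$ of $A((q-1))$. The operators $N,\psi,D$ and the residue extend to $\mathcal E$, and $D$ is still bijective on $\ker\psi$.

We have $\lambda_n(x)=\operatorname{Res}(x^{-n}dz)$. Pullback along $q\mapsto q^p$ multiplies residues by $p$, as one checks on exact forms and on $d\log(q-1)$. It also multiplies $dz$ by $p$. Writing $(Nx)(q^p)=x^p(1+pb)$ with $b\in\mathcal E$, we get
$$\lambda_n(Nx)-\lambda_{pn}(x)=\operatorname{Res}\Big(x^{-pn}\big((1+pb)^{-n}-1\big)dz\Big).$$

Put $u=\frac1p\log(1+pb)$. Since $N(1+pb)=1$, we have $\psi u=0$, so $u\,dz$ is exact. Integration by parts gives
$$\operatorname{Res}(x^{-j}u\,dz)\in jA\qquad\text{for all }j.\tag{13}$$

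Suppose $p$ is odd or $n$ is even. Then $(1+pb)^{-n}=\sum_k(-pnu)^k/k!$. The term $k=1$ contributes a multiple of $(pn)^2$, by (13). For $k\geq2$, the coefficient $(pn)^k/k!$ is itself divisible by $(pn)^2$, unless $p=k=2$.

For that remaining term, note that modulo $2$ the residue of $\sum f_i(q-1)^i\,dz$ is $\sum_{i<0}f_i$. Hence
$$\operatorname{Res}(x^{-2n}u^2dz)\equiv\operatorname{Res}(x^{-n}u\,dz)^2\equiv0\pmod2,$$
by (13) and because $n$ is even. This supplies the missing factor of $2$.

Finally let $p=2$ and let $n$ be odd. Modulo $4$,
$$(1+2b)^{-n}\equiv1+2b=x(-q)/x(q)\equiv1+2Dx/x.$$
The claim follows because $\operatorname{Res}(x^{-2n-1}dx)=0$. ∎

**Lemma 6.2.** *If coordinates $x,x'$ satisfy $\lambda_n(x')\equiv\lambda_n(x)\pmod{(pn)^2}$ for all $n$, then $x'/x\in1+p^2\mathcal O$ and $\log(x'/x)\in p^2D\mathcal O$.*

*Proof.* In Lemma 2.1 we have $h\in p^2\theta\mathcal O$, so $h/y\in p^2D\mathcal O$. The sum of the remaining terms is $D$ of a convergent series in $p^2\mathcal O$. ∎

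### A criterion for $\mathbb E_4$ self-maps of $MU$

Now let $K=L_{K(1)}(KU\wedge MU)$, so that $A=\mathbb Z_p[b_1,b_2,\dots]^\wedge_p$. The canonical Euler class $x_{MU}$ maps to $\beta^{-1}x$, where
$$x=(q-1)+\sum_i b_i(q-1)^{i+1}$$
is the universal coordinate with $\lambda_1=1$.

**Proposition 6.3.** *An element $g\in1+\widetilde{MU}{}^0(\mathbb{CP}^\infty)$ lies in $G_4(MU)$ if and only if its image in $\mathcal O$ satisfies $\operatorname{Log}g\in D\mathcal O+A$.*

*Proof.* Necessity follows from Proposition 4.1(a). For sufficiency, put
$$e_k=p^{\min(\operatorname{ord}(k+1),\,\lfloor\log_pk\rfloor)}.$$
This is the $p$-part of $k+1$, divided by $p$ when $k+1$ is a power of $p$.

*First, if $g=1+ax_{MU}^k+\cdots$ satisfies the condition, then $e_k$ divides $a$ in $\pi_{2k}MU$.* Since $e_1=1$, assume $k\ge2$. Let $a'=\beta^{-k}a\in A$ and $a''=a'-p^{k-1}\varphi(a')$. By (10) there are $\alpha\in A$ and $U\in\mathcal O$ with
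$$U=\alpha z+\frac{a''}{k+1}z^{k+1}+\cdots.$$
The coefficients of $(q-1)^j$ for $j\le k$ show that $p^{\lfloor\log_pk\rfloor}$ divides $\alpha$. The next coefficient shows that $k+1$ divides $a''\pm\alpha$. So $e_k\mid a''$.

As $1-p^{k-1}\varphi$ is an additive automorphism of $A$, we get $e_k\mid a'$. By the Hattori–Stong theorem [Ha], $\pi_{2k}MU/p\to A/p$ is injective. Hence $e_k\mid a$.

*Second, every such leading term is realized.* The integral cohomology of $B^4BU=BU\langle6\rangle$ is torsion-free and even. The image of
$$H^{2k+4}(BU\langle6\rangle;\mathbb Z_{(p)})\to H^{2k+4}(\Sigma^4\mathbb{CP}^\infty;\mathbb Z_{(p)})=\mathbb Z_{(p)}$$
is generated by $e_k$ [CM, Proposition 6.4]. So if $e_k\mid a$, some class in $H^{2k+4}(BU\langle6\rangle;\pi_{2k}MU)$ restricts to $a$. By evenness it lifts to a pointed map
$$BU\langle6\rangle\to\Omega^\infty\Sigma^4\tau_{\ge2k}\,gl_1MU.\tag{14}$$
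This gives an element $1+ax_{MU}^k+\cdots$ of $G_4(MU)$.

Now let $g$ satisfy the condition. Dividing by an element of $G_4(MU)$ preserves the condition. So the two steps inductively produce maps (14), with associated elements $g_k$, such that $g=\prod_{k\ge1}g_k$. On each skeleton of $BU\langle6\rangle$, all but finitely many of these maps are null. By the Milnor sequence, some class in the reduced group $(sl_1MU)^4(BU\langle6\rangle)$ restricts to their sum on every skeleton. This class shows that $g\in G_4(MU)$. ∎

### Proof of Theorem C

Let $\tilde x$ be the $p$-typification of $x$. It is the coordinate with $\lambda_n(\tilde x)=\lambda_n(x)$ when $n$ is a power of $p$, and $\lambda_n(\tilde x)=0$ otherwise. By the definition of $\epsilon$, the image of $\epsilon(x_{MU})/x_{MU}$ in $\mathcal O$ is $g=\tilde x/x$.

We first recover Ando's condition. Both $x$ and $q-1$ come from $\mathbb E_\infty$-orientations of $K$. Put $g_0=x/(q-1)$. By Proposition 4.1(a), (3) and (9), the element $\log(Ng_0/g_0^\varphi)$ lies in $p^m\mathcal O+A$ for every $m$. It is therefore constant, and
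$$Nx=\gamma x^\varphi\quad\text{for some }\gamma\in A^\times.\tag{15}$$

**$\epsilon$ is $\mathbb E_4$.** If $n$ is a power of $p$, then Lemma 6.1 and (15) give, modulo $(pn)^2$,
$$\lambda_n(N\tilde x)\equiv\lambda_{pn}(\tilde x)=\lambda_{pn}(x)\equiv\lambda_n(\gamma x^\varphi)=\lambda_n(\gamma\tilde x^\varphi).$$
For all other $n$, both ends vanish modulo $(pn)^2$. Since $Ng/g^\varphi=N\tilde x/(\gamma\tilde x^\varphi)$, Lemma 6.2 gives
$$Ng/g^\varphi\in1+p^2\mathcal O,\qquad\log(Ng/g^\varphi)\in p^2D\mathcal O.\tag{16}$$
By (9) and (3), $\operatorname{Log}g\in D\mathcal O$. Proposition 6.3 and (I) show that $\epsilon$ is $\mathbb E_4$.

Sequential colimits of $\mathbb E_4$-rings are computed in spectra. So the map $r$ from $MU$ to the telescope of $\epsilon$ is also $\mathbb E_4$. At $p=2$, composing $\epsilon$ with the orientation in (II) proves the remaining case of **Theorem B**.

**$\epsilon$ is not $\mathbb E_5$.** Suppose it is. By Proposition 4.1(a), (3) and (9), we have $\log(Ng/g^\varphi)\in p^3\mathcal O+A$. Together with (16), this gives
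$$N\tilde x\in\gamma'\tilde x^\varphi(1+p^3\mathcal O)\quad\text{for some }\gamma'\in A^\times.$$

For a coordinate $x'$, put $I(x')=\lambda_p(x')/\lambda_1(x')^p$. This is invariant under rescaling. By (2), multiplying $x'$ by an element of $1+p^3\mathcal O$ preserves $\lambda_1$ modulo $p^3$ and $\lambda_p$ modulo $p^4$. So it preserves $I$ modulo $p^4$. Therefore
$$I(N\tilde x)\equiv\varphi I(\tilde x)=\varphi I(x)=I(Nx)\pmod{p^4}.$$
By Lemma 6.1, both $\lambda_p(N\tilde x)$ and $\lambda_p(Nx)$ are congruent modulo $p^4$ to the unit $\lambda_{p^2}(x)$. Hence
$$\nu^p\equiv1\pmod{p^4},\qquad\text{where }\nu=\frac{\lambda_1(N\tilde x)}{\lambda_1(Nx)}=\prod_{\zeta^p=1,\ \zeta\ne1}(x/\tilde x)(\zeta).\tag{17}$$

This congruence does not involve $\varphi$. Since $x$ is universal, it holds for every coordinate with $\lambda_1=1$ over every $p$-complete torsion-free ring.

Test it over $\mathbb Z_p[\delta]/\delta^2$. Let $s$ be the Artin–Hasse coordinate, so that $z=\sum s^{p^i}/p^i$, and put $y_s=\sum s^{p^i}$. Take
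$$x=s\,(1-\delta s^{2p-1}/y_s).$$
Then $\ell_x(T)=\ell_s(T)+\delta T^{2p-1}$, so $\tilde x=s$ and
$$\nu=1-\delta\sum_{\zeta\ne1}(s^{2p-1}/y_s)(\zeta).$$
We have $s(\zeta)\equiv\zeta-1$ modulo $(\zeta-1)^2$, and $(\zeta-1)^{p-1}\equiv-p$ modulo $p(\zeta-1)$. So each of the $p-1$ summands is congruent to $p^2$ modulo $p^2(\zeta-1)$. Their sum has valuation exactly $2$. Thus $\nu^p-1$ is a unit multiple of $p^3\delta$, which contradicts (17). ∎
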